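# Multiscale Max-affine Regression: Beyond Exhaustive Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** A maximum of $k$ affine functions on $\mathbb R^d$ can be estimated from $n$ noisy observations with squared error of order $k/n$, up to logarithms. The estimators known to achieve this in general search over partitions of the data, in time exponential in $k$. We show that the search can be avoided in every fixed dimension. Our estimator minimizes a relaxed count of affine pieces, each of which must pass a multiscale test, and it is computed by a linear program of size $n^{O(d)}$. For any unknown design distribution comparable to a log-concave one, its risk is of order $k\log n/n$ for all $k$ simultaneously, with no separation condition on the pieces. The logarithm is necessary. For a general convex regression function we obtain an oracle inequality with respect to the best max-affine approximants. A greedy variant returns a maximum of $O(k\log n)$ affine functions. For arbitrary designs, a sequential variant attains the rate $(kd\log n/n)^{1/2}$ in mean absolute error, with an absolute constant.

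*MSC 2020 subject classifications:* 62G08, 62G20, 68Q32.

*Key words and phrases:* max-affine regression, convex regression, adaptive estimation, oracle inequality, multiscale inference, linear programming.

## 1 Introduction

We consider the regression model
$$Y_i=f(X_i)+\xi_i,\qquad i=1,\dots,n, \tag{1}$$
with $n\ge d+2$. The design points $X_i\in\mathbb R^d$ are independent with unknown law $P$. Given the design, the errors are independent and satisfy
$$\mathbb E\big[e^{u\xi_i}\mid X_1,\dots,X_n\big]\le e^{u^2\sigma^2/2}\qquad\text{for all }u\in\mathbb R .$$
The function $f$ is convex, and $|f|\le B$ on the support of $P$. The bounds $\sigma$ and $B$ are treated as known.

Let $\mathcal M_k$ be the set of maxima of at most $k$ affine functions. For $f\in\mathcal M_k$, model (1) is called *max-affine regression*. It is the standard parsimonious model for a convex relationship, and its statistical theory is well developed. Least squares over $\mathcal M_k$, with $k$ chosen by model selection, has risk of order $k/n$ up to logarithms, and it adapts to general convex functions through their approximation by $\mathcal M_k$ (Balázs et al., 2015; Han and Wellner, 2016; see Guntuboyina, 2012, for support functions). However, the criterion is nonconvex, and minimizing it by enumeration takes time exponential in $k$. Practical methods therefore rely on local search (Magnani and Boyd, 2009; Hannah and Dunson, 2013).

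Three lines of work give guarantees for tractable procedures. The first analyzes alternating minimization, gradient methods and convex programs under Gaussian or similar designs (Ghosh et al., 2019; Kim et al., 2021; Kim and Lee, 2023). These results allow large $d$. They require conditions on the sizes and separation of the pieces, together with a good initial estimate, and the provable initialization of Ghosh et al. is exponential in $k$.

The second uses least squares over all convex functions, which is a quadratic program (see Senapati and Blanchet, 2026, for recent work on its computation). For $d\ge5$ its risk at certain functions with $k$ pieces is of order $(k/n)^{4/d}$, up to logarithms (Kur et al., 2024).

The third, and the closest to this paper, is due to Kur and Putterman (2022). For a known design density bounded above and below, their estimator runs in time $n^{O(d)}$ and has risk $C(k)/n$ on $\mathcal M_k$, up to logarithms. Their analysis pays for each simplex in a triangulation adapted to $f$. Such a triangulation can be much larger than $k$, because the graph of a function in $\mathcal M_k$ can have order $k^{\lceil d/2\rceil}$ vertices (McMullen, 1970). To our knowledge it has remained open whether, for fixed $d\ge3$, any polynomial-time estimator has risk linear in $k$.

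We answer this question affirmatively, using an idea from change-point regression. Li, Guo and Munk (2017) study the step function with the fewest jumps among those that pass local tests on a *normal* system of intervals. They construct a good approximant of the signal that passes the tests, which bounds the number of estimated jumps. Normality then turns the local tests into a global error bound. The method goes back to Nemirovski (1985), Davies and Kovac (2001) and Frick et al. (2014).

Two of its ingredients are specific to the line. The optimization is solved by dynamic programming, and two segmentations with $k$ pieces have a common refinement with at most $2k$ pieces. We replace both by one observation: the difference between *a single affine piece* and a convex function is concave. Its positive part can therefore be controlled by tests on simplices, however complicated the cells of the convex function are. This lets us bound the overestimation by a sum over the fitted pieces, and the underestimation by a sum over the pieces of an approximant. It also makes the minimization a covering problem, whose linear relaxation costs only a constant factor in risk.

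In summary, we obtain in time $n^{O(d)}$ the minimax rate $k\log n/n$ over $\mathcal M_k$ (Theorem 1) and the corresponding oracle inequality for every convex $f$ (Theorem 2). We also control the number of fitted pieces (Theorem 3). These results hold for designs comparable to a log-concave law. Without any assumption on the design we obtain a nearly optimal rate in mean absolute error (Theorem 4).

Section 2 defines the estimator and Section 3 states its risk bounds. Section 4 concerns the number of pieces, and Section 5 treats arbitrary designs. Section 6 concludes. All proofs are in the appendix.

## 2 Multiscale max-affine estimation

In Sections 2–4 we assume that
$$\rho^{-1}Q\le P\le\rho\,Q \tag{2}$$
for some $\rho\ge1$ and some probability measure $Q$ with a log-concave density. This covers, for instance, all densities bounded above and below on a convex body. Let $\Omega$ be the interior of the support of $Q$, so that $f:\Omega\to[-B,B]$ is convex. The estimator uses neither $Q$ nor $\Omega$. We write $\|\cdot\|$ for the norm of $L^2(P)$, and we identify a function with its vector of values at the design points when convenient.

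The role of intervals is played by the following systems.

**Definition 1.** A family $\mathcal S$ of nonempty subsets of $\{1,\dots,n\}$ is *$c$-normal* if every convex set $K\subseteq\mathbb R^d$ has two properties.

(i) If $nP(K)\ge c\log n$, some $S\in\mathcal S$ satisfies $|S|\ge nP(K)/c$ and $X_i\in K$ for all $i\in S$.

(ii) $K$ contains at most $c\,(nP(K)+\log n)$ design points.

From now on $\mathcal S$ consists of the sets $\{i:X_i\in\Delta\}$, where $\Delta$ is the convex hull of $d+1$ design points. Thus $|\mathcal S|\le n^{d+1}$.

**Proposition 1.** *Under (2), the system $\mathcal S$ is $c$-normal with probability at least $1-n^{-2}$, for a constant $c=c(d,\rho)$.*

*Proof.* See Appendix A.1. ∎

We use a one-sided multiscale statistic and a universal threshold,
$$T(v):=\max_{S\in\mathcal S}\frac1{\sqrt{|S|}}\sum_{i\in S}v_i,\qquad \eta:=(\sigma+B)\sqrt{(2d+6)\log n}.$$

The candidate pieces come from a finite dictionary. Call two affine functions equivalent if they give the same signs to $\ell(X_i)-jB/n$ for all $i\le n$ and all integers $|j|\le n$. The equivalence classes are the faces of an arrangement of $n(2n+1)$ hyperplanes in $\mathbb R^{d+1}$. There are at most $(7n^2)^{d+1}$ of them, and they can be listed in time $n^{O(d)}$. Choose one function from each class and subtract $B/n$ from it. This gives the dictionary $\mathcal L$.

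Equivalent functions, once truncated to $[-B,B]$, differ by at most $B/n$ at the design points. Hence every affine $\ell$ with $\ell\le f$ at the design points has a representative $\tilde\ell\in\mathcal L$ such that
$$\tilde\ell(X_i)\le f(X_i),\qquad \ell(X_i)\le\max\{\tilde\ell(X_i),-B\}+2B/n\qquad\text{for all }i. \tag{3}$$

The *admissible* pieces are those which the data do not reject as minorants of $f$:
$$\mathcal A:=\big\{\ell\in\mathcal L:\ T(\ell-Y)\le\eta,\ \max_i\ell(X_i)\le B\big\}.$$
For $\mathcal J\subseteq\mathcal A$ put $g_{\mathcal J}:=\max\{-B,\max_{\ell\in\mathcal J}\ell\}$. We seek as few admissible pieces as possible, such that no admissible piece lies far above their maximum:
$$\min_{\mathcal J\subseteq\mathcal A}\#\mathcal J\quad\text{subject to}\quad\sum_{i=1}^n\big(\ell(X_i)-g_{\mathcal J}(X_i)\big)_+^2\le\lambda\quad\text{for all }\ell\in\mathcal A. \tag{4}$$
Here $\lambda:=\kappa\eta^2$. The constant $\kappa\ge1$ is any fixed number exceeding a bound $\kappa_0(d,\rho)$ specified in Appendix A.2.

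To relax (4), give each $\ell\in\mathcal A$ a weight $w_\ell\ge0$, write $|w|:=\sum_\ell w_\ell$, and define
$$W_w(x,t):=\sum_{\ell}w_\ell\,\mathbf 1\{\ell(x)>t\},\qquad q_{w,s}(x):=\min\{t\ge-B:\ W_w(x,t)\le s\},$$
$$D_w(\ell):=\sum_{i=1}^n\int_{-B}^B2\big(\ell(X_i)-t\big)_+\big(1-W_w(X_i,t)\big)_+\,dt .$$
If $w$ is the indicator of $\mathcal J$, then $q_{w,s}=g_{\mathcal J}$ for $0<s<1$, and $D_w(\ell)$ is the sum in (4).

**Definition 2** (Multiscale max-affine estimator). Let $\hat w$ solve
$$\min_{w\ge0}|w|\quad\text{subject to}\quad D_w(\ell)\le\lambda\quad\text{for all }\ell\in\mathcal A. \tag{5}$$
The estimator is $\hat f_n:=f_{\hat w}$, where $f_w:=\min\{B,\ q_{w,1/(2d+2)}\}$.

**Remark 1** (Computation). Problem (5) is always feasible, since $w\equiv1$ gives $D_w\equiv0$. For each $i$, the map $t\mapsto W_w(X_i,t)$ is constant between consecutive values of $\{\ell(X_i):\ell\in\mathcal A\}$. One auxiliary variable for $(1-W_w)_+$ on each such interval turns (5) into a linear program of size $n^{O(d)}$. For rational data it is solved in time polynomial in this size and the bit length. Evaluating $\hat f_n(x)$ amounts to computing a weighted quantile.

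**Remark 2** (Related constructions). Multiscale tests for convex curves appear in Dümbgen (2003), and simplices spanned by sample points in Kur and Putterman (2022). Covering formulations are classical for exactly known data. See Blumer et al. (1989) for intersections of halfspaces, Clarkson (1993) for polytope approximation, and Tsilivis et al. (2021) for sparse max-affine fitting. In (4) the function to be covered is unknown, and the admissible pieces take its place.

## 3 Error analysis

### 3.1 Convergence rates for max-affine functions

**Theorem 1** (Adaptation I). *Assume model (1).*

*(i) Under (2), for every $k\ge1$ and every $f\in\mathcal M_k$ with $|f|\le B$ on $\Omega$,*
$$\mathbb E\|\hat f_n-f\|^2\le C(\sigma+B)^2\,\frac{k\log n}{n},$$
*where $C$ depends only on $d$, $\rho$ and $\kappa$.*

*(ii) Let $d\ge2$, let $P$ be uniform on the unit ball, and let the errors be $N(0,\sigma^2)$ with $\sigma\le B$. Fix $0<\gamma<(d-1)/(d+1)$. For all large $n$ and $2\le k\le n^\gamma$,*
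$$\inf_{\hat g}\ \sup_{f\in\mathcal M_k,\ |f|\le B\text{ on }\Omega}\mathbb E\|\hat g-f\|^2\ge c(d,\gamma)\,\sigma^2\,\frac{k\log n}{n},$$
*where the infimum is over all estimators.*

*Proof.* See Appendix A.4. ∎

**Remark 3.** For $\sigma\asymp B$ the two bounds agree up to a constant. The estimator does not depend on $k$, and the pieces of $f$ may be arbitrarily small or nearly parallel. Since $|\hat f_n-f|\le2B$, part (i) also gives the rate $(k\log n/n)^{\min\{1/2,1/p\}}$ in $L^p(P)$ for $0<p<\infty$.

### 3.2 Robustness to model misspecification

For a general convex $f$ let
$$\Delta_k(f):=\inf_{g\in\mathcal M_k}\|f-g\|.$$

**Theorem 2** (Adaptation II). *Assume (1) and (2). For every convex $f:\Omega\to[-B,B]$,*
$$\mathbb E\|\hat f_n-f\|^2\le C\inf_{k\ge1}\Big\{\Delta_k(f)^2+(\sigma+B)^2\frac{k\log n}{n}\Big\},$$
*where $C$ depends only on $d$, $\rho$ and $\kappa$.*

*Proof.* See Appendix A.3. ∎

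**Example 1.** (i) *Approximation spaces.* If $\Delta_k(f)\le Lk^{-\gamma}$ for all $k$, the risk is $O\big((\log n/n)^{2\gamma/(2\gamma+1)}\big)$. Neither $L$ nor $\gamma$ needs to be known.

(ii) *Maxima of low-dimensional functions.* Let $\Omega$ be bounded and $f(x)=\max_{j\le m}f_j(U_jx)$. Here the $U_j$ are unknown orthogonal projections of rank $r$, and the $f_j$ are convex and $L$-Lipschitz. Each $f_j$ is uniformly within $O(l^{-2/r})$ of a maximum of $l$ affine functions (Balázs et al., 2015, Lemma 4.1). Taking $k=ml$ gives the risk $O\big((m\log n/n)^{4/(r+4)}\big)$, whose exponent does not involve $d$.

(iii) *Gaussian design.* Let $P=N(0,I_d)$, and let $f\in\mathcal M_k$ be $L$-Lipschitz with $|f(0)|\le L$. With probability at least $1-n^{-3}$, the design lies in a ball of radius $R=O(\sqrt{\log n})$. The law conditioned on this ball is log-concave, and the loss outside the ball is negligible. With $B=L(1+R)$ the risk is $O\big((\sigma^2+L^2\log n)\,k\log n/n\big)$.

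## 4 Number of pieces

The estimator $\hat f_n$ need not be convex. A max-affine fit is obtained by solving (4) greedily. Start from $\mathcal J=\emptyset$. While some constraint in (4) is violated, add to $\mathcal J$ the piece whose sum in (4) is largest. Denote the result by $\hat{\mathcal J}$. This also takes time $n^{O(d)}$.

**Theorem 3.** *Assume (1) and (2), and let $C$ depend only on $d$, $\rho$ and $\kappa$.*

*(i) If $f\in\mathcal M_k$, then with probability at least $1-3n^{-2}$,*
$$|\hat w|\le k\qquad\text{and}\qquad\#\hat{\mathcal J}\le 8k\log n+6 .$$

*(ii) For every convex $f:\Omega\to[-B,B]$,*
$$\mathbb E\big\|\min\{B,g_{\hat{\mathcal J}}\}-f\big\|^2\le C\inf_{k\ge1}\Big\{\Delta_k(f)^2+(\sigma+B)^2\frac{k\log^2n}{n}\Big\}.$$

*Proof.* See Appendix A.5. ∎

**Remark 4.** By part (i), the optimal value of (5) is a lower confidence bound for the number of pieces of $f$. No upper confidence bound is possible, since $f$ may have many pieces that are too small to detect.

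## 5 Arbitrary designs

Now let $X_1,\dots,X_n$ be arbitrary fixed points, and write $\|v\|_{1,n}:=n^{-1}\sum_i|v_i|$. Normality can fail, for example if the points lie on a sphere. We therefore let the current fit generate the test sets.

Truncate the functions in $\mathcal L$ from above at $B$, and give each the weight $1/N$, where $N:=\#\mathcal L$. Fix a step size $\theta>0$. For $i=1,\dots,n$ do the following.

1. Put $q_i:=q_{w,1/2}(X_i)$, using the current weights.
2. Put $z_\ell:=1$ if $\ell(X_i)>q_i$, and $z_\ell:=0$ if $\ell(X_i)<q_i$. If $q_i>-B$, give the pieces with $\ell(X_i)=q_i$ the common value in $[0,1]$ for which $\sum_\ell w_\ell z_\ell=1/2$. If $q_i=-B$, give them the value $0$.
3. Replace each $w_\ell$ by $w_\ell\exp\{\theta z_\ell(Y_i-q_i)\}$.

The weight of a piece is thus an exponentiated sum of residuals over the points where that piece reaches the fit. The update follows the Winnow algorithm of Littlestone (1988), with residuals used as in Kalai and Sastry (2009).

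Run this procedure with $\theta=2^{-a}/(4\sigma+4B)$ for $a=0,\dots,\lceil\log_2n\rceil$, and call the outputs $q^a\in\mathbb R^n$. Select one by the minimum distance rule (Devroye and Lugosi, 2001). That is, let $\check f_n$ be the $q^a$ that minimizes
$$\Gamma(a):=\max_{b,b'}\Big|\sum_i\operatorname{sign}(q^b_i-q^{b'}_i)\,(Y_i-q^a_i)\Big| .$$

**Theorem 4.** *For every design and every $f$ with $\max_i|f(X_i)|\le B$, the estimator $\check f_n$ is computed in time $n^{O(d)}$ and satisfies*
$$\mathbb E\|\check f_n-f\|_{1,n}\le C\inf_{k\ge1}\ \inf_{g\in\mathcal M_k,\ g\le f}\Big\{\|f-g\|_{1,n}+(\sigma+B)\sqrt{\frac{kd\log n}{n}}\Big\}.$$
*Here $C$ is an absolute constant, and $g\le f$ is required only at the design points.*

*Proof.* See Appendix A.6. ∎

**Remark 5.** For $\sigma\asymp B$, $d\ge2$ and $kd\le n$, the rate on $\mathcal M_k$ is optimal up to $\sqrt{\log n}$. Take $k$ disjoint closed caps of the unit ball, and $d$ affinely independent points on the base of each. An affine function can take any prescribed values on one base while lying below $-B$ on all the others. So $\mathcal M_k$ imposes no restriction on these $kd$ values. Observing each point about $n/(kd)$ times under Gaussian noise gives minimax risk of order $\sigma\sqrt{kd/n}$.

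## 6 Conclusion

Minimizing the number of pieces under multiscale constraints extends from step functions on the line to max-affine functions in any fixed dimension. The tests are imposed on each piece separately, and a linear program replaces the dynamic program. The resulting estimator satisfies the oracle inequality associated with exhaustive search, and its running time does not depend on $k$.

Some limitations remain. The running time is exponential in $d$, and the constants in Theorems 1–3 depend on $d$, so the procedures establish tractability for fixed $d$ rather than provide a method for high dimensions. For arbitrary designs we have proved a near-optimal rate only in absolute error. We do not know whether the squared error rate $k/n$ can be attained there, up to logarithms, in polynomial time.

## Appendix A Proofs

In A.1–A.5, constants $c,C$ depend only on $d$ and $\rho$, and from A.3 on also on $\kappa$, unless stated otherwise. We use two published facts.

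**(F1)** An isotropic log-concave density on $\mathbb R^d$ lies between constants $a,b>0$, depending only on $d$, on the ball $\mathbb B$ of radius $r:=1/10$ about the origin (Lovász and Vempala, 2007, Theorem 5.14).

**(F2)** For a class of sets of VC dimension $V$, with probability at least $1-n^{-2}$, every set $E$ in the class satisfies
$$\tfrac12nP(E)-C_V\log n\le\#\{i:X_i\in E\}\le2nP(E)+C_V\log n .$$
This follows from the relative deviation inequalities of Vapnik and Chervonenkis (Boucheron et al., 2005, Theorem 5.1).

### A.1 Proof of Proposition 1

Let $K$ be convex with $Q(K)>0$. Choose affine coordinates in which $Q(\cdot\mid K)$ is isotropic. Let $u$ be the density of $Q$ in these coordinates, divided by $Q(K)$. Then $u$ is log-concave on $\mathbb R^d$ and $\int_Ku=1$. By (F1), $\mathbb B\subseteq K$ and $a\le u\le b$ on $\mathbb B$.

a) *Inner approximation.* Inscribe a regular simplex in $\frac12\mathbb B$. Place small balls $E_0,\dots,E_d$ at its vertices and a small ball $E_*$ at its center. If their common radius is small enough in terms of $d$, they lie in $\mathbb B$, and every simplex with one vertex in each of $E_0,\dots,E_d$ contains $E_*$. In the original coordinates these sets are ellipsoids in $K$, each of $Q$-measure at least $Q(K)/C$.

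b) *Outer approximation.* The set $H:=\{u\ge a/e\}$ is convex and contains $\mathbb B$. The convex set $K\cap H$ contains $\mathbb B$ and has volume at most $e/a$. It therefore lies in an open ball about the origin of radius $R=R(d)$.

Choose at most $C$ points on the sphere of radius $R$, such that every point of the sphere is at distance less than $r/2$ from one of them. For each chosen $z\notin K$, take a unit vector $v$ with $K\subseteq\{x:v\cdot x\le v\cdot z\}$. Note that $v\cdot z\ge r$. Let $\Pi\supseteq K$ be the intersection of these halfspaces.

No point $x$ with $|x|=2R$ lies in $\Pi\cap H$. To see this, take a chosen $z$ with $|x-2z|<r$.

- If $z\notin K$, then $v\cdot x>2v\cdot z-r\ge v\cdot z$, so $x\notin\Pi$.
- If $z\in K$, then $z\notin H$. Since $z$ is the midpoint of $x$ and $2z-x\in\mathbb B\subseteq H$, we get $x\notin H$.

Now let $x\in\Pi$ with $|x|\ge2R$. The point $2Rx/|x|$ is in $\Pi$, so $u$ is less than $u(0)/e$ there. Log-concavity gives $u(x)\le b\,e^{-|x|/(2R)}$. For $0<|x|\le2R$, log-concavity on the segment from $-rx/|x|$ to $x$ gives $u(x)\le b\,(b/a)^{|x|/r}\le C$. Hence $\int_\Pi u\le C$, that is, $Q(\Pi)\le CQ(K)$.

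c) *Conclusion.* Apply (F2) to the class of all ellipsoids and all intersections of at most $C$ halfspaces, and use (2). If $nP(K)\ge c\log n$ with $c$ large, each $E_j$ contains a design point, and $E_*$ contains at least $nP(K)/c$ of them. The simplex spanned by one design point from each $E_j$ lies in $K$, which proves (i). Property (ii) follows from $K\subseteq\Pi$. If $Q(K)=0$, then $K$ lies in a hyperplane, and (ii) follows directly from (F2). ∎

### A.2 Auxiliary results

Let $\mathcal G$ be the event that $\mathcal S$ is $c$-normal and $\max\{T(\xi),T(-\xi)\}\le\eta$. Proposition 1 and a union bound, conditional on the design, give
$$\mathbb P(\mathcal G^c)\le n^{-2}+2n^{d+1}n^{-(d+3)}=3n^{-2}.$$
For a function $\varphi$ write $[\varphi]:=\min\{\varphi_+,2B\}$.

**Lemma 1.** *On $\mathcal G$, every concave $\varphi:\Omega\to\mathbb R$ and every $t\ge\eta$ with $T(\varphi)\le t$ satisfy*
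$$n\big\|[\varphi]\big\|^2+\sum_i[\varphi](X_i)^2\le C_1t^2 .$$

*Proof.* The sets $K_h:=\{\varphi\ge h\}$ are convex. Let $0<h\le2B$. If $nP(K_h)\ge c\log n$, normality gives a set $S\in\mathcal S$ with $|S|\ge nP(K_h)/c$ and $h\sqrt{|S|}\le T(\varphi)\le t$. Otherwise we use $t^2\ge\eta^2\ge h^2\log n$. In both cases $nP(K_h)\le ct^2/h^2$. Thus
$$G(h):=Q(K_h)\le\frac{Ct^2}{nh^2},\qquad0<h\le2B. \tag{6}$$

The function $G$ is nonincreasing. It is also log-concave, by the theorem of Prékopa (1973), because $K_{\vartheta h+(1-\vartheta)h'}\supseteq\vartheta K_h+(1-\vartheta)K_{h'}$ for $\vartheta\in[0,1]$. Let
$$h_0:=\sup\{h\in[0,2B]:G(h)\ge G(0)/e\}.$$
If $G(0)=0$ or $h_0=0$, then $G$ vanishes on $(0,2B]$. Otherwise log-concavity gives $G(h)\le G(0)e^{1-h/h_0}$ on $[0,2B]$, and (6) at $h_0/2$ gives $G(0)h_0^2\le Ct^2/n$. Therefore
$$\big\|[\varphi]\big\|^2\le\rho\int_0^{2B}2hG(h)\,dh\le Ct^2/n .$$
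Finally, property (ii) of Definition 1 gives
$$\sum_i[\varphi](X_i)^2=\int_0^{2B}2h\,\#\{i:X_i\in K_h\}\,dh\le c\Big(n\big\|[\varphi]\big\|^2+4B^2\log n\Big)\le Ct^2.\qquad∎$$

On $\mathcal G$, each $\ell\in\mathcal A$ has $T(\ell-f)\le2\eta$, and $\ell-f\le2B$ at the design points. We set $\kappa_0:=16C_1$. Lemma 1 then gives
$$n\big\|[\ell-f]\big\|^2+\sum_i\big(\ell(X_i)-f(X_i)\big)_+^2\le4C_1\eta^2\le\lambda/4\qquad\text{for all }\ell\in\mathcal A. \tag{7}$$
Conversely, on $\mathcal G$ every $\ell\in\mathcal L$ with $\ell\le f$ at the design points is admissible, since $T(\ell-Y)\le T(-\xi)\le\eta$.

The next lemma allows us to approximate from below.

**Lemma 2.** *For every $g\in\mathcal M_k$ there are at most $k$ affine functions $\ell_j\le f$ on $\Omega$ such that $g^\circ:=\max\{-B,\max_j\ell_j\}$ satisfies $\|f-g^\circ\|\le C\|f-g\|$.*

*Proof.* Up to null sets, $\Omega$ splits into at most $k$ convex cells of positive measure on which $g$ is affine. Fix a cell, and let $g=\ell$ on it. Let $\mu$ be $Q$ conditioned on the cell, and use coordinates in which $\mu$ is isotropic. Put $\psi:=f-\ell$ and $\delta^2:=\int\psi^2d\mu$. By (F1), $\int_{\mathbb B}|\psi|\,dx\le C\delta$.

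Since $\psi$ is convex, $\psi(x)$ is at most its average over the ball of radius $r/2$ about $x$. Hence $\psi\le C\delta$ on $\frac12\mathbb B$. Averaging the inequality $\psi(0)\ge2\psi(x/2)-\psi(x)$ over $x\in\mathbb B$ gives $\psi(0)\ge-C\delta$.

Let $\alpha$ be an affine minorant of $\psi$ on $\Omega$ with $\alpha(0)=\psi(0)$. The two bounds give $|\alpha(0)|+|\nabla\alpha|\le C\delta$. By isotropy, $\int\alpha^2d\mu\le C\delta^2$. Thus $\ell+\alpha\le f$ on $\Omega$, and $\int(f-\ell-\alpha)^2d\mu\le C\delta^2$.

Take these functions $\ell+\alpha$ as the $\ell_j$. On each cell we have $0\le f-g^\circ\le f-\ell_j$. Summing over the cells and using (2) completes the proof. ∎

For such a function $g^\circ$, let $\mathcal J^\circ$ be the set of representatives $\tilde\ell_j$ from (3). On $\mathcal G$ we have $\mathcal J^\circ\subseteq\mathcal A$. For $\mathcal J\subseteq\mathcal A$ define
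$$\Phi(\mathcal J):=\sum_i\big(f(X_i)-g_{\mathcal J}(X_i)\big)_+^2,\qquad\Phi^\circ:=\Phi(\mathcal J^\circ),$$
and write $D_{\mathcal J}(\ell)$ for the sum in (4). By (3),
$$\Phi^\circ\le2\sum_i\big(f(X_i)-g^\circ(X_i)\big)^2+8B^2/n. \tag{8}$$

**Lemma 3.** *On $\mathcal G$, if $\mathcal J\subseteq\mathcal A$, $\ell\in\mathcal A$ and $D_{\mathcal J}(\ell)>\lambda$, then*
$$\Phi(\mathcal J\cup\{\ell\})\le\Phi(\mathcal J)-D_{\mathcal J}(\ell)/4 .$$

*Proof.* At $X_i$ put $\alpha_i:=(f-g_{\mathcal J})_+$ and $\beta_i:=(\min\{\ell,f\}-g_{\mathcal J})_+$, so that $0\le\beta_i\le\alpha_i$. Adding $\ell$ replaces $\alpha_i^2$ by $(\alpha_i-\beta_i)^2\le\alpha_i^2-\beta_i^2$. Also $\beta_i\ge(\ell-g_{\mathcal J})_+-(\ell-f)_+$ at $X_i$. By the triangle inequality and (7),
$$\Big(\sum_i\beta_i^2\Big)^{1/2}\ge\sqrt{D_{\mathcal J}(\ell)}-\tfrac12\sqrt\lambda\ge\tfrac12\sqrt{D_{\mathcal J}(\ell)}.\qquad∎$$

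The last lemma bounds the error of any feasible point by its size.

**Lemma 4.** *Let $g^\circ=\max\{-B,\ell_1,\dots,\ell_k\}$ with affine $\ell_j\le f$ on $\Omega$. On $\mathcal G$, every $w$ that is feasible for (5) satisfies*
$$\|f_w-f\|^2\le2\|f-g^\circ\|^2+C\,(k+|w|)\,\lambda/n .$$

*Proof.* Write $s:=1/(2d+2)$.

a) *Overestimation.* If $f_w(x)>f(x)+h$ with $h>0$, then $W_w(x,f(x)+h)>s$. Markov's inequality gives
$$P(f_w-f>h)\le s^{-1}\sum_\ell w_\ell\,P(\ell-f>h).$$
Integrate against $2h\,dh$ over $(0,2B)$ and use (7). This gives
$$\|(f_w-f)_+\|^2\le\frac{|w|\lambda}{4sn}.$$

b) *A convex function between two quantiles.* Let $\psi$ be the convex envelope of $q_{w,s}$ on $\mathbb R^d$. We claim that
$$q_{w,1/2}\le\psi\le q_{w,s}. \tag{9}$$
By Carathéodory's theorem, $\psi(x)$ is the infimum of the numbers $t=\sum_{j=0}^d\vartheta_jq_{w,s}(x_j)$ over all convex combinations $x=\sum_{j=0}^d\vartheta_jx_j$. If $\ell(x)>t$, then $\ell(x_j)>q_{w,s}(x_j)$ for some $j$. Hence $W_w(x,t)\le(d+1)s=1/2$. Since $t\ge-B$, it follows that $q_{w,1/2}(x)\le t$. This proves (9).

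c) *Underestimation.* For $t\ge q_{w,1/2}(X_i)$ we have $1-W_w(X_i,t)\ge1/2$. As $\tilde\ell_j\in\mathcal A$, feasibility gives
$$\sum_i\big(\tilde\ell_j(X_i)-q_{w,1/2}(X_i)\big)_+^2\le2D_w(\tilde\ell_j)\le2\lambda .$$
The function $\varphi_j:=\ell_j-\psi$ is concave. By the Cauchy–Schwarz inequality, (3) and (9),
$$T(\varphi_j)\le\Big(\sum_i\varphi_j(X_i)_+^2\Big)^{1/2}\le\sqrt{2\lambda}+2B/\sqrt n\le2\sqrt\lambda .$$
Lemma 1 yields $\|[\varphi_j]\|^2\le4C_1\lambda/n$. On $\Omega$ we have $\ell_j\le B$ and $f_w\ge\min\{\psi,B\}\ge-B$, so $(\ell_j-f_w)_+\le[\varphi_j]$. Therefore
$$(f-f_w)_+\le(f-g^\circ)+\max_j[\varphi_j],$$
and
$$\|(f-f_w)_+\|^2\le2\|f-g^\circ\|^2+8C_1k\lambda/n .$$
Adding the bounds from a) and c) proves the lemma. ∎

### A.3 Proof of Theorem 2

Fix $k$ and $g\in\mathcal M_k$, and take $g^\circ$ from Lemma 2. This function does not depend on the data.

a) *Good noise case.* Assume $\mathcal G$. Starting from $\mathcal J^\circ$, add pieces that violate the constraint in (4), one at a time, until none is left. By Lemma 3, each addition lowers the nonnegative quantity $\Phi$ by at least $\lambda/4$. The process therefore stops after at most $4\Phi^\circ/\lambda$ additions. The indicator of the resulting set is feasible for (5), so
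$$|\hat w|\le k+\lfloor4\Phi^\circ/\lambda\rfloor. \tag{10}$$
Lemma 4 now gives
$$\|\hat f_n-f\|^2\le2\|f-g^\circ\|^2+C\,(k\lambda+\Phi^\circ)/n .$$

b) *Expectation.* By (8), $\mathbb E\Phi^\circ\le2n\|f-g^\circ\|^2+8B^2/n$. On $\mathcal G^c$ the loss is at most $4B^2$, and $\mathbb P(\mathcal G^c)\le3n^{-2}$. With Lemma 2 we obtain
$$\mathbb E\|\hat f_n-f\|^2\le C\big(\|f-g\|^2+k\lambda/n\big).$$
Taking the infimum over $g$ and $k$ completes the proof. ∎

### A.4 Proof of Theorem 1

Part (i) is Theorem 2 with $\Delta_k(f)=0$.

For part (ii), consider the caps $\{x:|x|\le1,\ v\cdot x>1-t\}$ for unit vectors $v$. Each has probability of order $t^{(d+1)/2}$, and there are $M\ge ct^{-(d-1)/2}$ disjoint ones. Choose $t$ so that each has probability $c_0\log n/n$, with $c_0\le1$ fixed below. Then $\log(M/k)\ge c_1\log n$ for large $n$, where $c_1=c_1(d,\gamma)>0$.

Put $\ell_v(x):=\sigma(v\cdot x-1+t)/t$. Its positive part is supported on the cap and bounded by $\sigma$. It is at least $\sigma/2$ on a fixed fraction of the cap, so
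$$c\,c_0\sigma^2\frac{\log n}{n}\le\|(\ell_v)_+\|^2\le c_0\sigma^2\frac{\log n}{n}.$$
For a set $I$ of $k-1$ of the disjoint caps, let $f_I:=\max\{0,\max_{v\in I}\ell_v\}\in\mathcal M_k$.

By the Gilbert–Varshamov bound for sets of fixed size (Massart, 2007, Lemma 4.10), there is a family of such sets $I$ with two properties. Its log-cardinality is at least $c_2k\log n$, where $c_2=c_2(d,\gamma)>0$, and its pairwise symmetric differences have at least $(k-1)/2$ elements. For distinct members,
$$\|f_I-f_{I'}\|^2\ge c\,c_0\sigma^2\frac{k\log n}{n}.$$
The Kullback–Leibler divergence between the corresponding laws of the sample equals $n\|f_I-f_{I'}\|^2/(2\sigma^2)$, which is at most $c_0k\log n$. For $c_0\le c_2/10$, Fano's lemma (Tsybakov, 2009, Corollary 2.6) gives the claim. ∎

### A.5 Proof of Theorem 3

Take $g^\circ$ as in A.3 and assume $\mathcal G$. Let $\mathcal J$ be the current set of the greedy procedure, and put $D:=\max_{\ell\in\mathcal A}D_{\mathcal J}(\ell)$. At the design points,
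$$(f-g_{\mathcal J})_+\le(f-g_{\mathcal J^\circ})_++\max_{\ell\in\mathcal J^\circ}(\ell-g_{\mathcal J})_+ .$$
Hence $\Phi(\mathcal J)\le2\Phi^\circ+2kD$. By Lemma 3, each step lowers $\Phi$ by at least $D/4$, and so multiplies $(\Phi-2\Phi^\circ)_+$ by at most $1-1/(8k)$.

Initially $\Phi\le4nB^2\le n\lambda$. After $\lceil8k\log n\rceil$ steps we therefore have $\Phi\le2\Phi^\circ+\lambda$, unless the procedure has already stopped. Each later step lowers $\Phi$ by at least $\lambda/4$. Thus
$$\#\hat{\mathcal J}\le8k\log n+5+8\Phi^\circ/\lambda. \tag{11}$$

If $f\in\mathcal M_k$, we may take the $\ell_j$ to be the pieces of $f$. Then (3) gives $\Phi^\circ\le4B^2/n$. Since $\lambda\ge8B^2\log n$ and $n\ge3$, we have $\Phi^\circ<\lambda/4$ and $\lfloor 8\Phi^\circ/\lambda\rfloor\le1$. The first inequality and (10) give $|\hat w|\le k$. For $n\ge4$ we also have $8\Phi^\circ/\lambda\le1$, so (11) gives the second bound in (i). For $n=3$ the same bound follows because the number of later steps is an integer at most $4+8\Phi^\circ/\lambda$.

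For (ii), apply Lemma 4 to the indicator of $\hat{\mathcal J}$, insert (11), and take expectations as in A.3. ∎

### A.6 Proof of Theorem 4

Here all constants are absolute. Fix $g\in\mathcal M_k$ with $g\le f$ at the design points. Let $\mathcal J$ be the set of representatives of its pieces from (3), and put $\tilde g:=\max\{-B,\max_{\ell\in\mathcal J}\ell\}$. At the design points, $g-2B/n\le\tilde g\le f$, and the truncation at $B$ does not affect the members of $\mathcal J$.

a) *A fixed step size.* Let $\theta\le1/(4\sigma+4B)$. Consider the potential
$$\Psi:=\sum_{\ell\in\mathcal L}w_\ell-\sum_{\ell\in\mathcal J}\log w_\ell .$$
It is nonnegative, since $w-\log w>0$, and its initial value is at most $1+k\log N$.

At step $i$, the quantities $q_i$ and $z_\ell$ are determined by $Y_1,\dots,Y_{i-1}$. Put $r_i:=f(X_i)-q_i$, so that $|r_i|\le2B$. The sub-Gaussian bound, together with $e^u\le1+u+u^2$ for $|u|\le1$, gives
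$$\mathbb E\big[e^{\theta z_\ell(Y_i-q_i)}\mid Y_1,\dots,Y_{i-1}\big]\le1+\theta z_\ell r_i+C\theta^2z_\ell(\sigma+B)^2 .$$
Since $\sum_\ell w_\ell z_\ell\le1/2$, the conditional expected increment of $\Psi$ is at most
$$\theta r_im_i+C\theta^2(\sigma+B)^2,\qquad\text{where }m_i:=\sum_{\ell\in\mathcal L}w_\ell z_\ell-\sum_{\ell\in\mathcal J}z_\ell .$$
There are three cases.

- If $q_i>f(X_i)$, then $q_i>-B$ and $z_\ell=0$ on $\mathcal J$. Hence $m_i=1/2$ and $r_i<0$.
- If $q_i<\tilde g(X_i)$, then $z_\ell=1$ for some $\ell\in\mathcal J$. Hence $m_i\le-1/2$ and $r_i>0$.
- Otherwise $0\le r_i\le f(X_i)-\tilde g(X_i)$ and $m_i\le1/2$.

In each case $r_im_i\le-|r_i|/2+f(X_i)-\tilde g(X_i)$. Summing over $i$ and using $\Psi\ge0$ gives
$$\mathbb E\|q-f\|_{1,n}\le2\|f-g\|_{1,n}+\frac{4B}{n}+\frac{2(1+k\log N)}{n\theta}+C\theta(\sigma+B)^2 .$$

Recall that $\log N\le Cd\log n$. If $kd\log n>n/16$, the theorem is trivial, because the loss is at most $2B$. Otherwise the grid contains a step size within a factor of two of $(\sigma+B)^{-1}\sqrt{kd\log n/n}$. The corresponding output $q^a$ satisfies the asserted bound.

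b) *Selection.* Let
$$Z:=\max_{b,b'}\Big|\sum_i\operatorname{sign}(q_i^b-q_i^{b'})\,\xi_i\Big| .$$
Each sum is a martingale with sub-Gaussian increments, and there are $O(\log^2n)$ sums. Hence $\mathbb EZ\le C\sigma\sqrt{n\log n}$. If $\hat a$ is the selected index, then
$$n\|q^{\hat a}-q^a\|_{1,n}\le\Gamma(\hat a)+\Gamma(a)\le2\Gamma(a)\le2n\|q^a-f\|_{1,n}+2Z .$$
Therefore $\|\check f_n-f\|_{1,n}\le3\|q^a-f\|_{1,n}+2Z/n$, and the risk bound follows from a). Each of the $O(\log n)$ runs sorts $N=n^{O(d)}$ numbers $n$ times, which gives the running time. ∎
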